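# Heights of the zero field steps in short frustrated Josephson junctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the currents carried by the zero field steps of a short 0–κ Josephson junction from the sine-Gordon equation, keeping all cavity harmonics. Below an explicit damping threshold, the integer steps rise at resonance exactly to the critical current. On a half-integer step at weak damping γ, the excess current of every resonant state is of order either $\gamma^{1/2}$ or $\gamma^{1/3}$, and both orders occur. We construct a state of the first kind, in which half a flux quantum bounces between the edges, and obtain its shape and current.

## I. INTRODUCTION

A corner junction between an unconventional and an $s$-wave superconductor has two segments whose current-phase relations differ by a shift κ. Stefanakis [1] found numerically that short junctions of this type have zero field steps (ZFS) at half-integer multiples of the usual voltage, and attributed them to moving half-integer flux. He found only these steps for $\kappa=\pi$, and integer steps as well for $\kappa=\pm\pi/2$. Further numerical work followed [2,3], and the half-integer steps were observed in niobium and ferromagnetic junctions [4,5].

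The analytical theory rests on Kulik's method [6]. Nappi and co-workers extended it to 0–π and 0–κ junctions [7,8] and solved the linearized problem in closed form [9]. This explains which steps are present, but the linearized current diverges at resonance as the damping vanishes. The standard nonlinear treatment keeps one cavity mode [6,10], and multimode expansions have been used for uniform junctions [11]. Since the cavity frequencies are equally spaced, all harmonics resonate together, and a truncation at weak damping is uncontrolled.

Here we determine the resonant currents without truncation. We prove that the steps of Ref. [1] exist, solve the integer steps exactly, and find the sharp damping exponents of the half-integer steps. In both cases the single-mode approximation fails at weak damping.

Section II gives the model and the results, and Sec. III derives the short length limit. Sections IV and V treat the two kinds of step, and Sec. VI constructs the moving half fluxon.

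## II. CORNER JUNCTION MODEL

In the units of Ref. [1], the phase in a junction of length $l$ with inline bias $I$ obeys
$$\phi_{xx}-\phi_{tt}=\sin(\phi+\theta(x))+\gamma\phi_t,\qquad \phi_x(l,t)=-\phi_x(0,t)=I/2. \tag{1}$$
Here $\theta=0$ for $x<l/2$ and $\theta=\kappa$ for $x>l/2$.

A *state of order* $n\ge1$ is a locally $H^1$ solution with $\phi(x,t+T)=\phi(x,t)+2\pi n$. With $\omega=2l/T$, its voltage is $V=\pi n\omega/l$. We call it *resonant* if $\omega=1$. Even $n$ gives the integer steps and odd $n$ the half-integer steps. Put
$$j=\frac Il,\qquad h=j-\gamma V,\qquad \alpha=\frac{\pi\gamma}{l},\qquad 
c=\begin{cases}|\cos(\kappa/2)|,&n\text{ even},\\ |\sin(\kappa/2)|,&n\text{ odd}.\end{cases}$$
Thus $h$ is the excess current per unit length, and $1/\alpha$ is the quality factor of the first cavity mode.

| Pairing state | κ | $c$, even $n$ | $c$, odd $n$ |
|---|---|---|---|
| $B_{1g}$ | $\pi$ | 0 | 1 |
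| $E_u$ | $-\pi/2$ | $1/\sqrt2$ | $1/\sqrt2$ |
| $B_{1g}\times E_u$ | $\pi/2$ | $1/\sqrt2$ | $1/\sqrt2$ |

A *limit* means a limit of $h$ along states with $l\to0$ and $\omega\to1$, at fixed $n,\kappa,\alpha$. It is resonant if these states are. A set of values is *occupied* if, for all small $l$, Eq. (1) has a resonant state whose $h$ approaches that set as $l\to0$.

If $c=0$, every limit is zero. For $c>0$ we prove the following.

**A. Integer steps.** Let $n$ be even. Every limit obeys $h\le c$. A nonzero resonant limit exists if and only if $n\alpha<c$. It is then unique and occupied, and
$$h=c-n\alpha,\qquad\text{that is,}\qquad j=|\cos(\kappa/2)|. \tag{2}$$

**B. Half-integer steps.** Let $n$ be odd. Resonant states exist for every $\alpha>0$ and $l<\pi$, and every resonant limit obeys
$$0<h\le2(nc^2\alpha)^{1/3}. \tag{3}$$
There are constants $\alpha_n,k_n,K_n>0$, depending only on $n$, such that the following holds for $\alpha<\alpha_nc$. Every resonant limit lies in one of two disjoint bands,
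$$k_n(c\alpha)^{1/2}\le h\le(4\pi nc\alpha)^{1/2},\qquad 
k_n(c^2\alpha)^{1/3}\le h\le2(nc^2\alpha)^{1/3}, \tag{4}$$
and both bands are occupied. Every limit, resonant or not, obeys $h\le K_n(c^4\alpha)^{1/5}$.

**C. Half fluxon.** There is a number $\Lambda_*\in(1/2,\sqrt2)$, independent of κ and of odd $n$, with the following property. For any $\sigma>0$ and sufficiently small $\alpha/c$, the interval
$$\big|h-\Lambda_*\sqrt{c\gamma/l}\big|\le\sigma\sqrt{c\gamma/l} \tag{5}$$
is occupied. The corresponding states consist asymptotically of $n$ moving kinks, each of flux $\Phi_0/2$ and width $\sqrt{\gamma l/c}$. The number $\Lambda_*$ is a zero of the explicit function (20).

## III. SHORT LENGTH LIMIT

We average along characteristics, a standard method for weakly nonlinear waves [12], and bound the remainder. Put
$$y=\pi x/l,\quad \tau=2\pi t/T,\quad \varepsilon=(l/\pi)^2,\quad \tilde\phi=\phi-j(x-l/2)^2/2 .$$
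Then $\tilde\phi$ obeys Neumann conditions and
$$\omega^2\tilde\phi_{\tau\tau}-\tilde\phi_{yy}+\varepsilon(\alpha\omega\tilde\phi_\tau+N-j)=0,\qquad N=\sin(\phi+\theta). \tag{6}$$
For overlap bias the parabola is absent, and everything below also holds.

Extend all functions evenly and $2\pi$-periodically in $y$. Write $\langle\cdot\rangle$ for the mean, $\|\cdot\|$ for the root mean square, and $\operatorname{osc}$ for maximum minus minimum. Define ϑ by $[1+(-1)^ne^{i\kappa}]/2=ce^{i\vartheta}$, and decompose
$$\tilde\phi=F(\tau+y)+F(\tau-y)-\vartheta+\psi,\qquad F(\xi)=n\xi/2+f(\xi).$$
Here $f$ is $2\pi$-periodic, and ψ contains the modes $e^{i(k\tau+my)}$ with $|m|\ne|k|$.

On these modes the symbol of the linear part of (6) is $m^2-\omega^2k^2+i\varepsilon\alpha\omega k$. Its real part has modulus at least $1/4$ when $|\omega-1||k|\le1/2$. Using the imaginary part for the other $k$, we get
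$$\|\psi\|\le\max\{4\varepsilon,\ 2|\omega-1|/(\alpha\omega)\}.$$

The remaining modes give $\mu f''+\alpha\omega f'+\bar N=h$, where
$$\mu=\frac{\omega^2-1}{\varepsilon},\qquad \bar N(\xi)=\frac1{2\pi}\int_{-\pi}^{\pi}N(y,\xi-y)\,dy .$$
Let
$$z=e^{iF},\qquad G(\xi)=\frac1{2\pi}\int_{\xi-\pi}^{\xi+\pi}z .$$
Split the integral for $\bar N$ at $|y|=\pi/2$ and use $z(\xi+2\pi)=(-1)^nz(\xi)$. This gives
$$\mu f''+\alpha\omega f'+c\operatorname{Im}(zG)=h+r,\qquad \|r\|\le\|\psi\|+2\varepsilon|j|. \tag{7}$$

Now let $l\to0$ and $\omega\to1$. Since $|\bar N|\le1$, we have $|h|\le1$, $\|f'\|\le1/(\alpha\omega)$ and $r\to0$. If $|\mu|\to\infty$, then $f-\langle f\rangle\to0$, and averaging (7) gives $h\to0$. Otherwise a subsequence of $f$ converges uniformly, modulo $2\pi$, to a smooth solution of
$$\mu f''+\alpha f'+c\operatorname{Im}(zG)=h. \tag{8}$$
Resonant limits have $\mu=0$. If $c=0$, then $h=0$.

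Since $G'=[z(\xi+\pi)-z(\xi-\pi)]/2\pi$, we have $\langle z'G\rangle=-\langle zG'\rangle=0$. Multiplying (8) by $F'$ therefore gives the power balance
$$nh/2=\alpha\|f'\|^2,\qquad\text{or}\qquad nJ/2=\alpha\|F'\|^2,\quad J:=h+n\alpha/2 . \tag{9}$$

To return from (8) to (1), take $\omega=1$ and $\varepsilon<1$. For given $(f,h)\in L^2\times\mathbb R$, the equation for ψ is a contraction in $L^2$. Its solution lies in $H^1$, because $|m^2-k^2|\ge|m|+|k|$. This defines a continuous remainder $r_\varepsilon(f,h)$, which is $O(\varepsilon)$ uniformly for bounded $h$. Equation (1) is equivalent to (7) with $r=r_\varepsilon$. We use two consequences of Leray–Schauder degree theory [13].

*Fixed point map.* On the affine space $\langle f\rangle=\pi/4$, define
$$\mathcal T_\varepsilon(f,h)=\Big(\frac\pi4+\frac1\alpha\,\partial^{-1}(\langle\bar N\rangle-\bar N),\ \langle\bar N\rangle\Big),$$
where $\partial^{-1}$ is the primitive with zero mean. Its range is relatively compact, so its total fixed point index is 1. Its fixed points give resonant states, which therefore exist. Also $\mathcal T_\varepsilon\to\mathcal T_0$ uniformly on bounded sets.

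*Shooting criterion.* Regard $r$ as given in a small ball of $L^2$. Suppose that $r$ and a vector $v$ in a box of $\mathbb R^d$ continuously determine a pair $(f,h)$ and a mismatch $\Psi(v,r)\in\mathbb R^d$, both with relatively compact range. Suppose also that $\Psi=0$ implies (7) with $\omega=1$.

If $\Psi(\cdot,0)$ has nonzero degree on the box, then for small $l$ Eq. (1) has resonant states approaching the corresponding solutions of (8). To see this, shrink the ball so that $\Psi\ne0$ on the boundary of the box. For small ε, the homotopy
$$(v,r)\mapsto\big(\Psi(v,tr),\ r-t\,r_\varepsilon(f,h)\big),\qquad0\le t\le1,$$
has no boundary zeros and so preserves the nonzero degree.

## IV. INTEGER STEPS

For even $n$, $G$ is the constant $M=\langle z\rangle$. Averaging (8) gives $h=c\operatorname{Im}M^2\le c$.

Let $\mu=0$ and $M\ne0$. Then $u=F+\arg M$ obeys
$$\alpha u'=J-c|M|\sin u,$$
the equation of an overdamped point junction [14]. Its mean velocity is $n/2$, so
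$$c^2|M|^2=J^2-(n\alpha/2)^2=h(h+n\alpha).$$
Averaging the equation gives $c|M|\langle\sin u\rangle=h$. Also $\langle\cos u\rangle=0$, since $\cos u$ is proportional to $(\ln u')'$. Hence $|M|=h/(c|M|)$. Together these relations give $h+n\alpha=c$, which is (2) and requires $n\alpha<c$.

Conversely, for $n\alpha<c$ substitution shows that
$$e^{iF(\xi)}=e^{i\pi/4}\,\frac{e^{in\xi/2}+\nu}{1+\nu e^{in\xi/2}},\qquad \nu=\sqrt{1-n\alpha/c}, \tag{10}$$
is a solution, with $M=\nu e^{i\pi/4}$.

To apply the shooting criterion, fix $F(0)$ as in (10) and take $v=(M,J)$. Solve $\alpha F'=J-c\operatorname{Im}(e^{iF}M)+r$, and put
$$\Psi=\big(F(2\pi)-F(0)-\pi n,\ M-\langle e^{iF}\rangle\big).$$
At $r=0$ we have $\partial_J\Psi_1>0$. On the surface $\Psi_1=0$,
$$J=\sqrt{c^2|M|^2+(n\alpha/2)^2},\qquad \Psi_2=M-\frac{ic\bar M}{J+n\alpha/2}.$$
At the solution, the radial and angular derivatives of $\Psi_2$ are $(M/c)\,dJ/d|M|$ and $2iM$. They are independent, so the degree is $\pm1$. This proves A.

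The value (2) is the largest supercurrent that a spatially uniform phase can carry. By comparison, the single-mode ansatz $f=f_0+A\sin(n\xi/2)$ gives $h\le c\,\mathcal J_1(A)^2<0.34\,c$, where $\mathcal J_1$ is the Bessel function.

## V. HALF-INTEGER STEPS

Let $n$ be odd. Dividing $\mu,\alpha,h$ by $c$, we set $c=1$.

If $h=0$, then $f$ is constant by (9). In that case $G$ is a nonzero multiple of $z$, and (8) fails. Hence $h>0$.

Write $w=zG=p+iq$. Let the subscripts 1 and 2 denote values at ξ and $\xi+\pi$, and put
$$S=F_1+F_2,\qquad \Sigma=p_1+p_2,\qquad C=\operatorname{Im}(G_1G_2)=\operatorname{Im}(w_1w_2e^{-iS}).$$
Both $z$ and $G$ change sign under $\xi\to\xi+2\pi$. Therefore
$$G_1'=\frac{z_2}\pi,\quad G_2'=-\frac{z_1}\pi,\quad w_1'=iF_1'w_1+\frac{e^{iS}}\pi,\quad w_2'=iF_2'w_2-\frac{e^{iS}}\pi. \tag{11}$$

### Upper bounds

Let $P=\mu f'+\alpha f$, so that $P'=h-q$, and let $B=\operatorname{osc}P$. By (11), $\pi C'=q_2-q_1=(P_1-P_2)'$. Both $C$ and $P_1-P_2$ change sign under $\xi\to\xi+\pi$, so
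$$\pi C=P_1-P_2 . \tag{12}$$

The real part of $G_1G_2$ also changes sign. At one of its zeros $|G_1G_2|\le B/\pi$, so $|G(\xi_0)|\le\sqrt{B/\pi}$ for some $\xi_0$. Integrate $P'=h-q$ over $|\xi-\xi_0|\le d$. Since $|G'|=1/\pi$,
$$2d\big(h-\sqrt{B/\pi}\big)-d^2/\pi\le B .$$
The choice $d=\sqrt{\pi B}$ gives
$$h^2\le4B/\pi. \tag{13}$$
For $\mu=0$, Eq. (9) gives $B\le\pi\alpha\|f'\|=\pi\sqrt{n\alpha h/2}$. Thus $h^3\le8n\alpha$, which is (3).

For arbitrary μ and $\alpha\le1$, Eqs. (8) and (11) give
$$(\mu F'^2/2-p-JF)'=-\alpha F'^2-\pi^{-1}\cos S .$$
By (9), $\operatorname{osc}(\mu F'^2/2-Jf)=O(1)$, with a constant depending only on $n$. At the extrema of $f$ we have $F'=n/2$. It follows that
$$J\operatorname{osc}f=O(1),\qquad \mu(F'^2-n^2/4)=O(1).$$
Averaging the second relation and using (9) gives $\mu=O(\alpha/h)$. If $h\ge\alpha$, these estimates imply $B=O(\sqrt{\alpha/h})$, and (13) gives $h=O(\alpha^{1/5})$. For $h<\alpha$ this bound is trivial.

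### The gap between the bands

From now on $\mu=0$, so $\alpha F'=J-q$. This equation is invariant under the reversal
$$F(\xi)\to\pi/2-F(-\xi), \tag{14}$$
which preserves $J$ and sends $\Sigma(\xi)$ to $-\Sigma(-\xi)$. Put $a=\|F'\|\ge n/2$ and $R^2=\max(|G_1|^2+|G_2|^2)$. Equations (9), (11) and (12) give
$$J=2\alpha a^2/n,\qquad |C|\le\alpha a,\qquad \Sigma'=\alpha(F_1'^2+F_2'^2)-JS'. \tag{15}$$

Consider any sequence of solutions with $\alpha\to0$ and $J=o(\alpha^{1/3})$, that is, $\alpha a^3\to0$. We show that eventually Σ has no zero and $J$ is of order $\sqrt\alpha$. We pass to subsequences freely.

*Step 1: $Ra\to\infty$.* Suppose $Ra\le K$. Put $s=a\xi$ and $g_k=aG_k$, and fix $L>2\pi K$. By averaging, some $s$-interval of length $L$ has $\int(F_{1,s}^2+F_{2,s}^2)\,ds\le2L$. On it,
$$aq_k=aJ-\alpha a^2F_{k,s}\to0\ \text{ in }L^2,\qquad a^2C\to0 .$$
After translation, the $F_k$ converge modulo $2\pi$, uniformly and weakly in $H^1$, and the $g_k$ converge in $C^1$.

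In the limit, $z_1g_1$, $z_2g_2$ and $g_1g_2$ are real. The zeros of $g_k$ are isolated because $|g_k'|=1/\pi$. So $e^{iS}$ is real, and therefore constant. Then (11) gives $(z_1g_1)'=\pm1/\pi$ with a fixed sign. This contradicts $|g_1|\le K$ on an interval of length $L$.

Consequently
$$J=o(R),\qquad \sup|C|=o(JR),\qquad \alpha=o(JR),\qquad \sup|q|=o(R). \tag{16}$$
For the last relation, note that $\|q-J\|=\alpha a$ and $\|q'\|\le Ra+1/\pi$. These give $\sup(q-J)^2=O(\alpha^2a^2+JR)$.

*Step 2: Σ is of order $R$ somewhere.* Let $\xi_*$ maximize $|G_1|^2+|G_2|^2$. By (11),
$$\operatorname{Re}[(\bar w_1-\bar w_2)e^{iS}]=0\quad\text{at }\xi_* .$$
If $\Sigma(\xi_*)=o(R)$, then $w_1$ and $-w_2$ both equal $\pm R/\sqrt2+o(R)$ there, with the same sign. Since $C=o(R^2)$, we get $\sin S\to0$, which contradicts the displayed equation. Using (14) if necessary, we may assume $\Sigma(\xi_*)\ge3\eta R$ for a fixed $\eta>0$.

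*Step 3: $q_k=J(1+o(1))$ uniformly on $O_k=\{p_k>\eta R\}$.* On the interval of length $\pi\eta R/2$ preceding a point of $O_k$, we have $|G_k|\ge\eta R/2$. By (16) and continuity, $p_k\ge\eta R/3$ there. Integrating
$$(q_k-J)'=-(p_k/\alpha)(q_k-J)\pm\pi^{-1}\sin S$$
over this interval gives
$$|q_k-J|\le Re^{-\pi\eta^2R^2/(6\alpha)}+\frac{3\alpha}{\pi\eta R}=O(\alpha/R)=o(J).$$

*Step 4: $\Sigma>2\eta R$ everywhere.* On $O_k$, the principal argument $u_k$ of $w_k$ satisfies $J/(2R)\le u_k=o(1)$. Put $U_k=S-u_k$.

On $O_2$ we have $e^{iU_2}=z_1\bar G_2/|G_2|$. Where $\sin U_2=0$, it follows that $(\arg G_2)'=0$ and $q_1=\pm C/|G_2|=o(J)$. Hence $U_2'=(J-q_1)/\alpha>0$ at these points. The same holds for $U_1$ on $O_1$. Thus $\lfloor U_k/\pi\rfloor$ is locally nondecreasing on $O_k$.

On $O_1\cap O_2$,
$$\sin(u_1+u_2-S)=C/|w_1w_2|=o(J/R).$$
So $U_1$ and $U_2$ lie slightly above the same multiple of π, and the two integers agree. Therefore $S$ cannot fall by more than $2\pi$ along any interval in $O_1\cup O_2$.

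By (15), Σ rises by at most $2\pi(n+1)J=o(R)$ along such an interval of length at most $2\pi$. The set $\{\Sigma>2\eta R\}$ lies in $O_1\cup O_2$. Continuing backwards from $\xi_*$ through one period proves the claim. In particular, $\max(|G_1|,|G_2|)>\eta R$ everywhere.

*Step 5: $J^2\le4\pi n\alpha$.* At a zero of $\operatorname{Re}(G_1G_2)$, the smaller $|G_k|$ is at most $|C|/(\eta R)=o(J)$. So $|G|\le J/2$, and hence $\alpha F'\ge J/2$, on an interval of length $J$. Thus $J^3/(4\alpha^2)\le2\pi a^2=\pi nJ/\alpha$.

*Step 6: $J/\sqrt\alpha$ stays away from zero.* Otherwise $J=o(a^{-2})$. Take an interval of length $d=1/(100a^2)$ that starts where $\sin S=1$. By the Cauchy–Schwarz inequality, each $F_k$ varies by less than $0.26$ on it. So $\sin S>1/2$ there, and each $G_k$ has a real component with derivative at least $1/(2\pi)$.

Within this interval, each of the four sets $\{|G_k|<d/(20\pi)\}$ and $\{|F_k'|>60a^2\}$ has measure at most $d/5$. At a point outside all four, $q_k=O(J)=o(|G_k|)$. Both $w_k$ are then asymptotically real, so
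$$|C|\ge\tfrac13|G_1G_2|\ge\eta Rd/(60\pi).$$
Since $J=o(d)$, this contradicts (16).

The sequence was arbitrary. So there is $k_n>0$ such that, for small α, every solution with $h<k_n\alpha^{1/3}$ lies in the lower band of (4) and has Σ of one sign. With (3), this proves that only the two bands are possible.

### Occupation of the upper band

The map $\mathcal T_0$ commutes with (14). Its fixed points in the lower band form two disjoint compact sets, with $\Sigma>0$ and $\Sigma<0$. The reversal exchanges these sets, so their indices are equal.

The total index is 1, so the fixed points in the upper band have odd index. Every neighborhood of them therefore contains a fixed point of $\mathcal T_\varepsilon$ for small ε. The upper band is thus occupied. Occupation of the lower band follows from C, which we prove next.

## VI. MOVING HALF FLUXON

It suffices to take $n=c=1$. For general odd $n$, restrict Sec. III to $2\pi/n$-periodic $f$ and $r$, a class preserved by $r_\varepsilon$. The substitution $F(\xi)=\hat F(n\xi)+(n-1)\pi/4$ then gives the case $n=c=1$, with
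$$\hat\alpha=n^2\alpha/c,\qquad \hat J=nJ/c. \tag{17}$$

### Shape of the kink

The kink will be governed by
$$\Theta'=\Lambda-s\sin\Theta . \tag{18}$$
For $0<\Lambda<2$ and $\lambda=\Lambda^2/4$, define
$$Y(s)=\int_0^\infty t^{-\lambda}e^{-(t-s)^2/2}dt,\qquad \rho=Y'/Y,\qquad \Theta_\Lambda=-2\arctan(2\rho/\Lambda). \tag{19}$$
In terms of the parabolic cylinder function, $Y=\Gamma(1-\lambda)e^{-s^2/4}D_{\lambda-1}(-s)$. Integration by parts gives $Y''+sY'+\lambda Y=0$. Hence $\rho'=-\lambda-s\rho-\rho^2$, and $\Theta_\Lambda$ solves (18).

Laplace's method gives $\rho\sim-s$ at $-\infty$ and $\rho\sim-\lambda/s$ at $+\infty$. So $\Theta_\Lambda$ runs from $-\pi$ to $0$, with tails $\Lambda/|s|$. Define
$$Q(\Lambda)=\int_{-\infty}^\infty(\cos\Theta_\Lambda-\operatorname{sgn}s)\,ds=\pi\Lambda-\int_{-\infty}^\infty\Theta_\Lambda'^2\,ds . \tag{20}$$
The two forms agree by (18) and integration by parts.

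We have $\cos\Theta_\Lambda=(\lambda-\rho^2)/(\lambda+\rho^2)$, and the asymptotics of ρ are locally uniform for complex λ near $(0,1)$. Thus $Q$ is analytic. We now show that it changes sign.

*$Q(\sqrt2)>0$.* The quantity $\rho'+1$ is the variance of $t$ under the weight in (19), so $\rho^2+s\rho<1/2$. For $s<0$ this gives $0<\rho<\rho_+$, where $\rho_+$ is the positive root of $\rho_+^2+s\rho_+=1/2$. Hence
$$\int_{-\infty}^0(1+\cos\Theta)\,ds\ge\int_{1/\sqrt2}^\infty\frac{d\rho_+}{\rho_+^2}=\sqrt2 .$$

At $s=0$ we have $\tan(-\Theta/2)=2\Gamma(3/4)/\Gamma(1/4)\approx0.676$, so $1.18<-\Theta(0)<1.2$. Up to the first zero $s_0$ of Θ,
$$\sqrt2\le\Theta'\le\sqrt2+s(1.2-\sqrt2s)<1.7 .$$
Thus $s_0>2/3$, and $\int_0^{s_0}(1-\cos\Theta)\,ds\le1.2^3/(6\sqrt2)<0.21$.

For $s\ge s_0$, the function $W=\sqrt2\tan(\Theta/2)$ is nonnegative and obeys $W'=1+W^2/2-sW$. With $\zeta=(6s-4)/7$, it lies below the following continuous supersolution.

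| Range of $s$ | $W_+$ | $W_+'-1-W_+^2/2+sW_+$ |
|---|---|---|
| $[2/3,\,11/6]$ | $\frac23\zeta(2-\zeta)$ | $(1-\zeta)(9-7\zeta+7\zeta^2+14\zeta^3)/63$ |
| $[11/6,\,5/2]$ | $2/3$ | $(6s-11)/9$ |
| $[5/2,\,\infty)$ | $1/(s-1)$ | $W_+(1-3W_+/2)$ |

Now $1-\cos\Theta=2W^2/(2+W^2)\le\min(W_+^2,\,4/11)$, so
$$\int_{s_0}^\infty(1-\cos\Theta)\,ds\le\frac{112}{405}+\frac8{33}+\frac23<1.19 .$$
Therefore $Q(\sqrt2)>\sqrt2-1.40>0$.

*$Q(1/2)<0$.* The number $\rho(0)$ is the mean of $t$ under the weight in (19), and it decreases with λ. It therefore exceeds its value at $\lambda=1/2$, which is larger than $0.47$. Since $4\times0.47>\cot(1/2)$, we get $\pi+\Theta(0)<1$.

For $s\ge0$ we have $\Theta'\le1/2+s$, so Θ first reaches $-\pi/2$ at some $s_1>1/2$. Keeping only $0\le s\le s_0$ in the last integral of (20) gives
$$Q(1/2)\le\tfrac12(\pi+\Theta(0))-s_1<0 .$$

We fix a zero $\Lambda_*\in(1/2,\sqrt2)$ at which $Q$ changes sign.

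### The periodic solution

Put $\delta=\sqrt{\alpha/\pi}$ and $J=\Lambda\delta$. On $|\xi|\le\pi/2$ we integrate $\alpha F_k'=J-q_k+r_k$ together with the equations for $G_k$ in (11). Write
$$G_2=be^{i\beta},\quad G_1=(X+iZ)e^{-i\beta},\quad F_1=U+\beta,\quad F_2=u-\beta .$$
For any $r$, adding a constant to β is a symmetry. For $r=0$,
$$\begin{aligned}
&b'=-\frac{\cos U}\pi,\qquad \beta'=-\frac{\sin U}{\pi b},\qquad X'=\frac{\cos u}\pi-\beta'Z,\qquad (bZ)'=\frac\alpha\pi(U-u+2\beta)',\\
&\alpha U'=J-X\sin U-Z\cos U-\alpha\beta',\qquad \alpha u'=J-b\sin u+\alpha\beta'.
\end{aligned}\tag{21}$$

At $\xi=-\pi/2$ take
$$b=g,\qquad X+iZ=-ge^{i\chi},\qquad U=-\pi-\chi+v_1,\qquad u=v_2 .$$
The shooting parameters range over the box
$$|g-\tfrac12|\le\tfrac1{20},\quad|\chi|\le\alpha^{3/4},\quad|v_1|,|v_2|\le10\delta,\quad|\Lambda-\Lambda_*|\le\sigma/2 .$$
We take σ so small that the last interval lies in $(1/2,\sqrt2)$ and contains no other zero of $Q$.

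Let a superscript $+$ denote values at $\xi=\pi/2$, and put $\chi^+=\arg(X^++iZ^+)$. Define
$$\Psi=\big(g-|G_1^+|,\ \ \chi-\chi^+,\ \ v_1-u^+,\ \ v_2-U^+-\chi,\ \ 2g-|G_1^+|-b^+\big).$$
Choose the free constant in β so that $\beta(-\pi/2)+\beta^+=\chi$. If $\Psi=0$, the values of $(F_1,F_2,G_1,G_2)$ at $\pi/2$ then equal those of $(F_2,F_1+\pi,G_2,-G_1)$ at $-\pi/2$.

The pieces therefore join into functions with $F(\xi+2\pi)=F(\xi)+\pi$ and $G$ antiperiodic. This $G$ is the integral defined in Sec. III, since their difference is both constant and antiperiodic. Hence $\Psi=0$ implies (7).

We estimate Ψ at $r=0$, uniformly on the box as $\alpha\to0$. As long as $b>1/4$ and $|U|<2\pi$, $\beta'$ is bounded and the field for $u$ points strictly inwards at $u=\pm10\delta$. Then (21) gives $Z=O(\alpha^{3/4})$ and $\pi X'=1+O(\alpha^{3/4})$. In the variable $s=X/\delta$,
$$\frac{dU}{ds}=\big(1+O(\alpha^{3/4})\big)\big(\Lambda-s\sin U+O(\alpha^{1/4})\big).$$

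Fix a large constant $s_2$ and follow $U$ through three ranges.

1. The region $|U+\pi|\le6/|s|$ contains the initial point and is forward invariant for $s\le-s_2$.
2. Only one solution of (18) stays in that region as $s\to-\infty$, because the difference of two would grow without bound backwards. So $U-\Theta_\Lambda\to0$ on bounded $s$-intervals.
3. At $s_2$ the solution is therefore inside the region $|U|\le2/s$. This region is forward invariant for $s\ge s_2$, since $\Lambda<\sqrt2$.

It follows that $\cos U-\operatorname{sgn}s=O\big((1+s^2)^{-1}\big)$ and
$$b=2g-|X|+O(\delta)\ge0.35-O(\delta).$$
The assumed bounds on $b$ and $U$ thus hold up to $\xi=\pi/2$. There we obtain
$$|G_1^+|=1-g+o(1),\qquad b^+Z^+=-g^2\sin\chi+O(\alpha),\qquad |u^+|<10\delta,\qquad|U^+|<5\delta .$$
By dominated convergence,
$$\Psi_5=\delta\int(\cos U-\operatorname{sgn}s)\,ds+O(\alpha^{3/4})=\delta\,[Q(\Lambda)+o(1)].$$

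The five components of Ψ therefore take opposite signs on the opposite faces belonging to $g,\chi,v_1,v_2,\Lambda$, respectively. The degree is $\pm1$, and the shooting criterion gives resonant states of (1). Undoing (17) gives $J=\Lambda\sqrt{c\gamma/l}$. Since $h=J-n\alpha/2$, this proves (5).

Finally, $\beta\to0$ uniformly as $\alpha\to0$. So $F$ approaches a staircase with $n$ jumps of size π per period. In $F(\tau+y)+F(\tau-y)$, each jump is a kink of flux $\Phi_0/2$ that travels at the wave velocity and reflects at the edges. Letting σ tend to zero slowly with α, its limiting shape is
$$\Theta_{\Lambda_*}\!\left(\frac{t\pm x-t_0}{\sqrt{\gamma l/c}}\right).$$
This completes the proofs of C and B.

## VII. CONCLUSIONS

The two kinds of ZFS in a short frustrated junction behave differently as the damping decreases. An integer step reaches the critical current. A half-integer step shrinks to the ohmic line, because the effective coupling $G$ must nearly vanish somewhere in each period. Its largest resonant current scales as $\gamma^{1/3}$ and its smallest as $\gamma^{1/2}$. The moving half-integer flux proposed in Ref. [1] exists for all three pairing states, at the bias $I\simeq\Lambda_*\sqrt{\gamma l\,|\sin(\kappa/2)|}$.

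The gap in (4) is absent from the single-mode approximation. For odd $n$, the ansatz $f=f_0+A\sin n\xi$ has resonant solutions with
$$h=n\alpha A^2=\frac{2c}{\pi n}\,\frac{\sin^2A}{A}.$$
At weak damping the first of them has $h\simeq\pi^2n\alpha$, below both bands, and others fall between the bands. Result B excludes all of these.

The results concern periodic states in the limit $l\to0$ at fixed quality factor. They do not give error bars at the length $l=2$ simulated in Ref. [1]. We have not determined which states are stable, and hence which band a current sweep selects. The exponents $1/2$ and $1/3$ are sharp, whereas the exponent $1/5$ for detuned states is only an upper bound.
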